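\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\qedsymbol}{{\bf q.e.d.}}
\numberwithin{equation}{section}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Xp}{\widetilde{X}}
\newcommand{\bX}{\overline{X}}
\newcommand{\ip}{\tilde{\imath}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{The Albanese morphism and extensions of motives\\
associated to singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
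\maketitle

\begin{abstract}
\noindent Let $\bX$ be a proper surface over a perfect field, and $D$ the
exceptional divisor in a resolution of its normalization. When the geometric
components of $D$ have genus zero, Wildeshaus constructed a canonical morphism
from the degree one part of the motive of $D$ to the degree two part of the
intersection motive of $\bX$. We give a short proof of his theorem. It rests on
two facts: Murre's projectors in degrees zero and one factor through the
Albanese morphism, and that morphism contracts rational curves. The proof
applies whenever the Albanese morphism contracts $D$.

\medskip
\noindent Keywords: intersection motive, K\"unneth filtration, Albanese
morphism, extensions of motives.
\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 14F42
(14C15, 14J17, 14K30).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

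The purpose of this note is to give an elementary proof of the main result of
\cite{W1}. Let $\bX$ be a proper surface, $\Xp$ a resolution of its
normalization, and $\ip:D\hookrightarrow\Xp$ the exceptional divisor. Suppose
that the geometric components of $D$ have genus zero. Then, according to
\cite[Thm.~6.6]{W1}, the inclusion induces a canonical morphism
\[
M_1(D)\longto M^{!*}_{\ge2}(\bX)\longto M^{!*}_2(\bX)\;,
\]
where $M^{!*}(\bX)$ is the intersection motive and the indices refer to
K\"unneth filtrations. For Hilbert modular surfaces, this morphism accounts for
Caspar's Kummer--Chern--Eisenstein extensions \cite[Sect.~7]{W1}.

The only proof known to me is the original one; the survey \cite{W2} recalls the
construction from \cite{W1}. That proof treats the pieces of $M(D)$ separately.
The piece $M_2(D)$ is handled by a computation with cycles
\cite[Prop.~3.5]{W1}. The piece $M_1(D)$ is first identified with a shifted
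Artin motive. Its morphisms to $M_1(\Xp)$ are then shown to vanish, by means of
motivic Hard Lefschetz, duality in Voevodsky's category, and the computation of
motivic cohomology in weight one \cite[Prop.~6.5]{W1}.

We replace all these steps by a single commutative diagram:
\[
\xymatrix{
M(D)\ar[r]^-{\ip_*}\ar[d] & M(\Xp)\ar[d]^{a_*}\ar[dr]^-{q} & \\
M_0(D)\ar[r] & M(A)\ar[r] & M_{\le1}(\Xp)\;.
}
\]
Here $a:\Xp\to A$ is the Albanese morphism and $q$ is the canonical projection.
The triangle is read off from the formulae defining Murre's projectors. The
square comes from a square of schemes, because $a$ contracts rational curves.
Thus $q\circ\ip_*$ kills the kernel of $M(D)\to M_0(D)$, and the theorem follows
on dividing by $M_2(D)$.

Both facts have a history. The first is implicit in the work of Murre \cite{Mr}
and Scholl \cite{Sch}; for the Albanese map as a morphism in Voevodsky's
category, see Spie{\ss} and Szamuely \cite[Sect.~3]{SS}. The second is
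classical, and the question of descending the Albanese morphism along a
resolution is familiar from the study of rational singularities (see
\cite[Sect.~4]{G}). The construction of the intersection motive is that of de
Cataldo and Migliorini \cite{CM}, and its filtration is that of \cite{W1}. Our
contribution is to observe that the two facts suffice to prove the theorem.

Section~\ref{S1} establishes the triangle, and Section~\ref{S2} the square.
Section~\ref{S3} contains the main result (Theorem~\ref{Main}). No result of
\cite{W1} is used. Apart from standard facts on Abelian varieties, we quote only
what is needed to define the objects in the statement: the embedding of Chow
motives into Voevodsky's category, the K\"unneth filtration of a smooth surface,
and the negative definiteness of the intersection matrix of $D$.
Section~\ref{S4} is not needed for the proof. It interprets the morphism as an
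extension of an Artin motive, and shows that our hypothesis on $a$ is necessary
for the key Proposition~\ref{key}.

\medskip
\noindent{\bf Notations and conventions}: the base field $k$ is perfect. Chow
groups and motives have rational coefficients. We work in the pseudo-Abelian
category $DM^{eff}_{gm}(k)_{\BQ}$ of \cite{V1}, which contains the effective Chow
motives as a full sub-category \cite[Prop.~2.1.4]{V1}, \cite[Cor.~2]{V2}.
Motives are \emph{covariant}, so arrows are opposite to those of \cite{Sch} and
\cite[Sect.~2--4]{W1}. For $V$ and $W$ smooth and projective, with $W$ of pure
dimension $d$, we thus have
\[
\Hom\bigl(M(V),M(W)\bigr)=CH^d(V\times W)\;,\qquad
\gamma\circ f_*=(f\times\id)^*\gamma
\]
for a correspondence $\gamma$ and a morphism $f:V'\to V$ of smooth projective
varieties. Transposition of correspondences is written $\gamma\mapsto{}^t\gamma$;
it reverses composition. For a finite extension of $k$, pull-back of cycles
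followed by push-forward is multiplication by the degree. Identities between
correspondences can therefore be checked after such an extension. All
sub-motives below are direct factors, so the corresponding quotients exist.

\section{The K\"unneth filtration and the Albanese morphism}\label{S1}

Fix a smooth projective surface $\Xp$ over $k$. Let
\[
a:\Xp\longto A
\]
be the morphism to its Albanese torsor, formed for each connected component over
its field of constants \cite[App.~A]{Wit}. The scheme $A$ is smooth and
projective, and its formation commutes with algebraic extensions of $k$. If
$\Xp$ is geometrically connected and $x\in\Xp(k)$, then $A$, with origin $a(x)$,
is the usual Albanese variety.

Let us recall Murre's projectors, in the form given by Scholl. Suppose first
that
\begin{itemize}
\item[$(*)$] $\Xp$ is geometrically connected, and has a smooth hyperplane
section $C$ with a rational point $x$.
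\end{itemize}
Let $P$ be the Picard variety of $\Xp$, and $\CP\in CH^1(P\times\Xp)$ the
Poincar\'e class, trivial on $0\times\Xp$ and on $P\times x$. The composition
$P\to\mathrm{Jac}(C)\to A$ is an isogeny. Choose $\beta:A\to P$ whose composition
with it is multiplication by an integer $n>0$. The divisorial correspondence
attached to $\beta$ is $(\beta a\times\id)^*\CP\in CH^1(\Xp\times\Xp)$. Put
\begin{equation}\label{Murre}
\begin{gathered}
\pi_0:=[\Xp\times x]\;,\qquad
p_1:=\tfrac1n\,(\beta a\times\id)^*\CP\cdot[\Xp\times C]\;,\\
\pi_1:=\bigl(\id-\tfrac12\,{}^tp_1\bigr)\circ p_1\;,\qquad
\pi_3:={}^t\pi_1\;,\qquad \pi_4:={}^t\pi_0\;,
\end{gathered}
\end{equation}
and $\pi_2:=\id-\pi_0-\pi_1-\pi_3-\pi_4$. The $\pi_r$ are orthogonal idempotents
lifting the K\"unneth projectors in cohomology \cite{Mr}, \cite[Sect.~4]{Sch}.
The sub-motives
\[
M_{\ge r}(\Xp):=\mathrm{im}\,(\pi_r+\dots+\pi_4)\subset M(\Xp)
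\]
do not depend on the choices \cite[Thm.~14.3.10~(i)]{KMP}.

For general $\Xp$, every connected component satisfies $(*)$ after a finite
extension of $k$. The same construction, with a zero-cycle of degree one in
place of $x$, gives a filtration by direct factors $M_{\ge r}(\Xp)$ over $k$,
which after such an extension is the above one on each component. This is the
\emph{K\"unneth filtration} of $M(\Xp)$. Write
\[
q:M(\Xp)\longto M_{\le1}(\Xp):=M(\Xp)/M_{\ge2}(\Xp)
\]
for the projection.

\begin{Lem}\label{factor}
The morphism $q$ factors through $a_*:M(\Xp)\to M(A)$.
\end{Lem}

\begin{proof}
Let $e$ be an idempotent on $M(\Xp)$ with kernel $M_{\ge2}(\Xp)$. Since
$q=q\circ e$, it suffices to show that $e$ factors through $a_*$, that is, lies
in the image of
\[
(a\times\id)^*:CH^2(A\times\Xp)\longto CH^2(\Xp\times\Xp)\;.
\]
We may extend $k$ finitely: a pre-image over the extension, pushed forward and
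divided by the degree, is a pre-image over $k$. Treating the components one at a
time, we may thus assume $(*)$. By (\ref{Murre}),
\[
\pi_0=(a\times\id)^*[A\times x]\;,\qquad
p_1=(a\times\id)^*\bigl(\tfrac1n\,(\beta\times\id)^*\CP\cdot[A\times C]\bigr)\;.
\]
So $\pi_0$ and $p_1$ factor through $a_*$. Hence so do
$\pi_1=(\id-\frac12{}^tp_1)\circ p_1$ and $e=e\circ(\pi_0+\pi_1)$.
\end{proof}

\section{The motive of the exceptional divisor}\label{S2}

From now on, $\bX$ is a proper surface over $k$ with normalization $X^*$, and
$Z\subset X^*$ is a finite closed subset containing the singularities. Fix a
resolution
\[
\xymatrix{
D\ar[r]^-{\ip}\ar[d] & \Xp\ar[d]^{\pi}\\
Z\ar[r] & X^*
}
\]
Here $\pi$ is proper and is an isomorphism outside $Z$. The surface $\Xp$ is
smooth and proper, hence projective. The reduced pre-image $D$ of $Z$ is a normal
crossing divisor with smooth irreducible components $D_m$. (Its motive is
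geometrical by the triangle (\ref{MV}) below.)

Consider the finite \'etale $k$-schemes
\[
S:=\Spec\Gamma(D,\CO_D)\;,\qquad S_m:=\Spec\Gamma(D_m,\CO_{D_m})\;,\qquad
Y:=\coprod_m S_m\;,
\]
and the canonical morphism $s:D\to S$. Put
\[
M_0(D):=M(S)\;,\qquad M_2(D):=M(Y)(1)[2]\;.
\]
The fundamental classes $M(S_m)(1)[2]\to M(D_m)$ define a morphism
$u:M_2(D)\to M(D)$. The composition $\ip_*u$ is the class of $\coprod_m D_m$ in
$CH^1(Y\times\Xp)$. Let $v:M(\Xp)\to M_2(D)$ be its transpose.

\begin{Lem}\label{split}
(i)~The morphism $s_*:M(D)\to M_0(D)$ is a split epimorphism, and $s_*u=0$.

\noindent(ii)~The endomorphism $\alpha:=v\,\ip_*u$ of $M_2(D)$ is invertible.
\end{Lem}

\begin{proof}
(i)~Choose a closed point on each connected component of $D$. Their union $S'$
is finite, \'etale and surjective over $S$. The composition
$M(S')\to M(D)\to M(S)$ is therefore split by the transfer, divided on each
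component by the degree. The relation $s_*u=0$ says that the push-forward of a
curve to a finite scheme is zero.

(ii)~After a finite extension of $k$, the $D_m$ are geometrically irreducible.
Then $M_2(D)$ is a sum of copies of $\BQ(1)[2]$, and $\alpha$ is the matrix
$(D_m\cdot D_{m'})$. This matrix is negative definite, since the proper
birational morphism $\pi$ contracts all the $D_m$ \cite[p.~6]{Mu},
\cite[Lemma~14.1]{L}.
\end{proof}

Thus $\rho:=\alpha^{-1}v$ is a retraction of $\ip_*u$, and $\rho\,\ip_*$ is a
retraction of $u$. We may therefore regard $M_2(D)$ as a direct factor of
$M(\Xp)$, of $M(D)$, and of $\ker s_*$.

\begin{Def}
Put
\[
M_{\ge1}(D):=\ker s_*\;,\qquad M_1(D):=M_{\ge1}(D)/M_2(D)\;.
\]
The \emph{intersection motive} of $\bX$ is
\[
M^{!*}(\bX):=M(\Xp)/M_2(D)\cong\ker\rho\;.
\]
\end{Def}

These are the objects of \cite[Def.~2.3 and Sect.~5]{W1}. By construction, $\ip$
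induces a morphism $\ip_*:M_1(D)\to M^{!*}(\bX)$.

\begin{Prop}\label{key}
(i)~If all geometric irreducible components of $D$ have genus zero, then $a(D)$
is finite.

\noindent(ii)~If $a(D)$ is finite, then $\ip_*:M(D)\to M(\Xp)$ maps
$M_{\ge1}(D)$ to $M_{\ge2}(\Xp)$.
\end{Prop}

\begin{proof}
(i)~Every morphism from $\BP^1$ to an Abelian variety is constant
\cite[Sect.~3]{Mi}.

(ii)~As $D$ is reduced, $a\circ\ip$ factors through a finite, hence affine,
closed sub-scheme of $A$. Every morphism from $D$ to an affine scheme factors
through $S$. So $a\circ\ip=b\circ s$ for some $b:S\to A$. By
Lemma~\ref{factor}, we can write $q=\gamma\circ a_*$. Then
\[
q\circ\ip_*=\gamma\circ b_*\circ s_*\;,
\]
and this vanishes on $M_{\ge1}(D)=\ker s_*$.
\end{proof}

\section{The canonical morphism}\label{S3}

We keep the notation of Section~\ref{S2}, and suppose that $a(D)$ is finite. It
remains to pass the K\"unneth filtration to the quotient $M^{!*}(\bX)$.

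\begin{Lem}\label{filt}
We have $M_2(D)\subset M_{\ge2}(\Xp)$ and $M_{\ge3}(\Xp)\subset\ker\rho$.
\end{Lem}

\begin{proof}
The first inclusion is part of Proposition~\ref{key}~(ii), because
$M_2(D)\subset M_{\ge1}(D)$. For the second, extend $k$ so that the projectors
(\ref{Murre}) are defined on each component. The first inclusion then reads
$(\pi_0+\pi_1)\circ\ip_*u=0$. Its transpose is $v\circ(\pi_4+\pi_3)=0$.
\end{proof}

Consequently, the $M_{\ge r}(\Xp)$ have images in $M^{!*}(\bX)$, which are direct
factors:
\[
M^{!*}_{\ge r}(\bX)=M_{\ge r}(\Xp)/M_2(D)\quad(r\le2)\;,\qquad
M^{!*}_{\ge r}(\bX)\cong M_{\ge r}(\Xp)\quad(r\ge3)\;.
\]
They form the \emph{K\"unneth filtration of the intersection motive}, as defined
in \cite[Def.~3.9 and Ex.~5.2]{W1}. Its component of degree two is
\[
M^{!*}_2(\bX):=M^{!*}_{\ge2}(\bX)/M^{!*}_{\ge3}(\bX)\;.
\]

\begin{Thm}\label{Main}
Suppose that every geometric irreducible component of $D$ has genus zero or,
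more generally, that $a(D)$ is finite. Then $\ip_*:M_1(D)\to M^{!*}(\bX)$ factors
uniquely through $M^{!*}_{\ge2}(\bX)$. It thus defines a canonical morphism
\[
M_1(D)\stackrel{\ip_*}{\longto}M^{!*}_{\ge2}(\bX)\longto M^{!*}_2(\bX)\;.
\]
\end{Thm}

\begin{proof}
Proposition~\ref{key} gives a morphism $\ip_*:M_{\ge1}(D)\to M_{\ge2}(\Xp)$.
Dividing its source and target by $M_2(D)$ gives the factorization. It is unique
because $M^{!*}_{\ge2}(\bX)\to M^{!*}(\bX)$ is a split monomorphism.
\end{proof}

\begin{Rem}
(a)~The morphism of \cite[Thm.~6.6]{W1} is also obtained by factoring $\ip_*$
through $M^{!*}_{\ge2}(\bX)$. By uniqueness, it equals ours.

\noindent(b)~The proof makes no use of the triangulated structure. It works for
any functor from proper $k$-schemes to a $\BQ$-linear pseudo-Abelian category
whose restriction to smooth projective schemes factors through a $\BQ$-linear
functor on effective Chow motives.

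\noindent(c)~Another possible route is to identify $M_{\le1}(\Xp)$ with the
Albanese sheaf of \cite{SS} (compare \cite{BK}), and to use that there are no
negative extensions between sheaves. This requires the identification, which
rests on the computation of the motivic complex of a curve, as well as
Proposition~\ref{Artin} below. Lemma~\ref{factor} avoids both.
\end{Rem}

\section{Complements}\label{S4}

We first explain why, in genus zero, Theorem~\ref{Main} provides a one-extension
of an Artin motive. The statement and the argument are those of
\cite[Prop.~6.5~(i)]{W1}; we include them for completeness.

Put $\Sigma:=\coprod_{m<m'}D_m\cap D_{m'}$, and let $L(V)$ denote the sheaf of
finite correspondences to $V$. For $U$ smooth, an integral sub-scheme of
$U\times D$ lies over two of the $D_m$ if it lies over a crossing, and over
exactly one otherwise. Hence
\[
0\longto L(\Sigma)\longto\bigoplus_mL(D_m)\longto L(D)\longto0
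\]
is exact. We get an exact triangle
\begin{equation}\label{MV}
M(\Sigma)\longto\bigoplus_mM(D_m)\longto M(D)\longto M(\Sigma)[1]\;.
\end{equation}
Write $\partial:M(\Sigma)\to M(Y)$ for the first morphism, followed by the
projections $M(D_m)\to M(S_m)$. Artin motives form the semi-simple category of
finite-dimensional $\BQ$-representations of $\mathrm{Gal}(\bar k/k)$ with finite
image. In these terms, $\partial$ is the boundary map of the dual graph of
$D_{\bar k}$.

\begin{Prop}\label{Artin}
If all geometric irreducible components of $D$ have genus zero, then
$M_1(D)[-1]$ is isomorphic to the Artin motive $\ker\partial$.
\end{Prop}

\begin{proof}
Divide the second and third terms of (\ref{MV}) by their common direct factor
$M_2(D)$. In genus zero, the second term becomes $M(Y)$, as one checks over an
extension where all components are projective lines. So $M(D)/M_2(D)$ is a cone
of $\partial$, and by semi-simplicity it is
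$\coker\partial\oplus(\ker\partial)[1]$. The morphism $s_*$ maps $\coker\partial$
isomorphically to $M(S)$, since both have the connected components of
$D_{\bar k}$ as a basis. Its kernel $M_1(D)$ is therefore isomorphic to
$(\ker\partial)[1]$.
\end{proof}

In genus zero, the morphism of Theorem~\ref{Main} is thus a one-extension of the
Artin motive $M_1(D)[-1]$ by $M^{!*}_2(\bX)[-2]$.

Finally, Proposition~\ref{key}~(ii) has a converse.

\begin{Prop}
If $\ip_*$ maps $M_{\ge1}(D)$ to $M_{\ge2}(\Xp)$, then $a(D)$ is finite.
\end{Prop}

\begin{proof}
By assumption, $q\circ\ip_*$ factors through $s_*$. So each morphism of Chow
motives $M(D_m)\to M(\Xp)\to M_{\le1}(\Xp)$ factors through $M(S)$. Apply
$\ell$-adic $H^1$ over $\bar k$, for a prime $\ell$ invertible in $k$. It
vanishes on $S$ and turns $q$ into an isomorphism. Hence restriction from
$H^1(\Xp_{\bar k},\BQ_\ell)$ to $H^1(D_{m,\bar k},\BQ_\ell)$ is zero. For each
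geometric component of $D$, the homomorphism induced by $a$ on its Jacobian
therefore vanishes on Tate modules. This homomorphism is then zero, so $a$ is
constant on the component.
\end{proof}

\begin{thebibliography}{KMP}

\bibitem[BK]{BK} L.~Barbieri-Viale, B.~Kahn, \emph{On the derived category of
1-motives}, Ast\'erisque {\bf 381} (2016).

\bibitem[CM]{CM} M.A.A.~de Cataldo, L.~Migliorini, \emph{The Chow motive of
semismall resolutions}, Math.\ Res.\ Lett.\ {\bf 11} (2004), 151--170.

\bibitem[G]{G} P.~Graf, \emph{Algebraic approximation of K\"ahler threefolds of
Kodaira dimension zero}, arXiv:1601.04307.

\bibitem[KMP]{KMP} B.~Kahn, J.P.~Murre, C.~Pedrini, \emph{On the transcendental
part of the motive of a surface}, in: Algebraic cycles and motives, Vol.~2,
London Math.\ Soc.\ Lecture Note Ser.\ {\bf 344} (2007), 143--202.

\bibitem[L]{L} J.~Lipman, \emph{Rational singularities, with applications to
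algebraic surfaces and unique factorization}, Publ.\ Math.\ IH\'ES {\bf 36}
(1969), 195--279.

\bibitem[Mi]{Mi} J.S.~Milne, \emph{Abelian varieties}, in: Arithmetic geometry,
Springer (1986), 103--150.

\bibitem[Mu]{Mu} D.~Mumford, \emph{The topology of normal singularities of an
algebraic surface and a criterion for simplicity}, Publ.\ Math.\ IH\'ES {\bf 9}
(1961), 5--22.

\bibitem[Mr]{Mr} J.P.~Murre, \emph{On the motive of an algebraic surface},
J.~reine angew.\ Math.\ {\bf 409} (1990), 190--204.

\bibitem[Sch]{Sch} A.J.~Scholl, \emph{Classical motives}, in: Motives, Proc.\
Sympos.\ Pure Math.\ {\bf 55}, Part~1 (1994), 163--187.

\bibitem[SS]{SS} M.~Spie{\ss}, T.~Szamuely, \emph{On the Albanese map for smooth
quasi-projective varieties}, Math.\ Ann.\ {\bf 325} (2003), 1--17.

\bibitem[V1]{V1} V.~Voevodsky, \emph{Triangulated categories of motives over a
field}, in: Cycles, transfers, and motivic homology theories, Ann.\ of Math.\
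Stud.\ {\bf 143} (2000), 188--238.

\bibitem[V2]{V2} V.~Voevodsky, \emph{Motivic cohomology groups are isomorphic to
higher Chow groups in any characteristic}, Int.\ Math.\ Res.\ Not.\ (2002),
351--355.

\bibitem[W1]{W1} J.~Wildeshaus, \emph{Pure motives, mixed motives and extensions
of motives associated to singular surfaces}, arXiv:0706.4447. Numbering refers
to the version dated May 12, 2011.

\bibitem[W2]{W2} J.~Wildeshaus, \emph{Boundary motive, relative motives and
extensions of motives}, arXiv:1004.1631.

\bibitem[Wit]{Wit} O.~Wittenberg, \emph{On Albanese torsors and the elementary
obstruction}, Math.\ Ann.\ {\bf 340} (2008), 805--838.

\end{thebibliography}

\end{document}
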